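\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\unit}{\mathbb I}
\newcommand{\Gr}{\mathsf G}
\newcommand{\Zt}{\mathsf Z}
\newcommand{\XX}{\mathsf X}
\newcommand{\qd}{\mathsf d}
\newcommand{\mt}{\mathsf t}
\newcommand{\ve}{\varepsilon}
\newcommand{\gloo}{\mathfrak{gl}(1\vert 1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
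\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rank finiteness for relative modular categories]{Rank finiteness for relative modular categories and the exceptional role of $U_q(\mathfrak{gl}(1\vert 1))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative modular categories are the algebraic input of non-semisimple three dimensional topological quantum field theories coupled to flat abelian connections. We prove that the Frobenius--Perron dimensions of the abelian relative modular categories of a given rank take only finitely many values up to powers of four, and that their twists in degree zero have order bounded in terms of the rank. The powers of four cannot be removed, because they are realized by the unrolled quantum group of $\gloo$. In rank one we determine the link invariants: up to a factor depending on the linking matrix, they are products of Conway potential functions.
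\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper proves a rank finiteness theorem for relative modular categories and identifies free fermions, as they appear in the representation theory of quantum $\gloo$, as the only reason that the rank fails to bound the dimension. We first explain the problem.

\subsection*{Background and motivation}

Relative modular categories generalize modular fusion categories by allowing non-semisimplicity and infinitely many simple objects. They define invariants of $3$-manifolds with a cohomology class \cite{CGP} and extended topological quantum field theories \cite{BCGP,DR}. Such a category $\cat$ is graded by an abelian group $\Gr$ and carries a free action of an abelian group $\Zt$. In generic degrees it is semisimple, with finitely many $\Zt$-orbits of simple objects. We call the number of these orbits the \emph{rank} of $\cat$.

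The subject has grown through examples, which come from unrolled quantum groups and supergroups; see \cite{PY} for a recent account. Geer and Young \cite{GY} constructed the examples attached to $\gloo$ and related them to $\mathfrak{psl}(1\vert1)$ and $U(1\vert 1)$ Chern--Simons theory. One of their categories is unusual in two ways. It has rank one, and it exists when $q$ is not a root of unity. Criteria for relative modularity are given in \cite{GPR}, but much less is known about the constraints satisfied by all relative modular categories.

The basic constraint in the semisimple case is the theorem of Bruillard, Ng, Rowell and Wang \cite{BNRW} that there are finitely many modular fusion categories of each rank. Its main step is to bound the dimension in terms of the rank. The theorem was extended to braided fusion categories in \cite{JMNR}. Non-semisimple modular categories of small rank are studied in \cite{CKWZ,YWZ}. For relative modular categories the rank does not bound the dimension: the product of $k$ copies of the rank one category of Geer and Young has rank one and dimension $4^k$. One would like to know whether this is the only kind of failure.

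\subsection*{Main results}

We work over $\C$ with relative modular categories which are locally finite abelian. No condition is imposed on $\Gr$ or $\Zt$. The dimension of $\cat$ is
\[
\FP(\cat)=\sum_{L}\FP(L)\FP(P(L)),
\]
where $L$ runs over the $\Zt$-orbits of simple objects of degree zero and $P(L)$ is the projective cover of $L$. These notions are set up in Section \ref{sec:prelim}.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:rings}]\label{thm:A}
For each $n\geq1$ there exist a finite set $S_n$ of algebraic integers and an integer $o_n\geq 1$ such that every abelian relative modular category $\cat$ of rank $n$ has the following properties.
\begin{enumerate}
\item $\FP(\cat)=4^kx$ for some integer $k\geq0$ and $x\in S_n$.
\item The twist of each simple object of degree zero is an $o_n$-th root of unity.
\end{enumerate}
Once the power of two dividing $\FP(\cat)$ is also bounded, there are finitely many possibilities for the Grothendieck ring and Cartan matrix of $\cat_0$ modulo $\Zt$.
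\end{thm}

The second statement is a general form of the quantization of the level. The proof of Theorem \ref{thm:A} has two parts. In Section \ref{sec:levi} we attach to $\cat$ a braided fusion category of rank at most $2n$ and a connected graded Hopf algebra in it, which together control $\FP(\cat)$. The fusion category consists of local modules over a commutative algebra in $\cat_0$. Creutzig, Lentner and Rupert \cite{CLR} use such data to compare vertex algebras with quantum groups, the commutative algebra being supplied by a free field realization. Here we extract it from the axioms. The main external input is a theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST}, which generalizes work of Skryabin \cite{Sk}.

The second part, in Section \ref{sec:hopf}, shows where the powers of four come from.

\begin{thm}[Theorem \ref{thm:hopf}]\label{thm:B}
Let $\mathcal E$ be a braided fusion category. As an object, each connected graded Hopf algebra in $\mathcal E$ is the tensor product of an exterior algebra and a member of a finite list which depends only on $\mathcal E$.
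\end{thm}

An exterior algebra here means the symmetric algebra of a purely odd object of a symmetric subcategory. The proof uses reflections of Nichols algebras \cite{AHS,BLS} and the rank two recursion familiar from Weyl groupoids \cite{CH}.

In Section \ref{sec:rankOne} we show that in rank one the exterior algebra determines the link invariants. It is well known that quantum $\gloo$ produces the Conway potential function $\nabla$ \cite{Viro}; see also \cite[\S3.4]{GY}. We prove a converse.

\begin{thm}[Theorem \ref{thm:rankOne}]\label{thm:C}
Let $\cat$ be an abelian relative modular category of rank one. Then $\FP(\cat)=4^k$ for some $k\geq0$. The renormalized invariant of a link $L$ colored by generic simple objects is a product of $k$ specializations of $\nabla_L$, times a non-zero factor which depends only on the colors and the linking matrix.
\end{thm}

Theorem \ref{thm:A} concerns dimensions, twists and Grothendieck rings. We do not prove finiteness of the categories up to equivalence, nor that the exterior algebra splits off as a Deligne factor. Relative modular categories which are not abelian are not treated.

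\section{Preliminary material}\label{sec:prelim}

Our reference for tensor categories is \cite{EGNO}. We use the notation of \cite[\S1]{GY}.

\subsection{Relative modular categories}

Let $\cat=\bigoplus_{g\in\Gr}\cat_g$ be a modular $\Gr$-category relative to $(\Zt,\XX)$, with braiding $c$ and twist $\theta$. No finite union of translates of the symmetric set $\XX$ covers $\Gr$. Degrees outside $\XX$, and objects of such degrees, are called \emph{generic}. For objects $X,Y$, let $\Phi_{X,Y}\in\End(Y)$ be given by encircling a strand colored by $Y$ with a meridian colored by $X$. We use the following parts of the definition.
\begin{enumerate}
\item There is a monoidal functor $\sigma:\Zt\to\cat_0$ with $\theta_{\sigma(k)}=\Id$ and $\ve(k):=\operatorname{qdim}\sigma(k)=\pm1$. The induced action of $\Zt$ on isomorphism classes of simple objects is free.
\item The double braiding of $\sigma(k)$ with an object of $\cat_g$ is the scalar $\psi(g,k)$, for a bicharacter $\psi$.
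\item For generic $g$, the category $\cat_g$ is semisimple, with a finite non-empty set $\{V_i\}_{i\in I_g}$ of representatives of the $\Zt$-orbits of simple objects.
\item The projective objects carry a modified trace $\mt$, with modified dimension $\qd$. Put $\Omega_h=\sum_{i\in I_h}\qd(V_i)V_i$. There is $\zeta\in\C^\times$ such that, for generic $g,h$ and $i,j\in I_g$,
\begin{equation}\label{eq:mod}
\qd(V_i)\,\Phi_{\Omega_h,V_i\otimes V_j^*}=\delta_{ij}\,\zeta\,\operatorname{coev}_{V_i}\circ\operatorname{ev}_{V_i}.
\end{equation}
\end{enumerate}

Throughout, $\cat$ is \emph{abelian}, by which we mean an abelian category with objects of finite length and finite dimensional morphism spaces. Then $\otimes$ is biexact. Generic objects are projective, so $\cat$ has enough projectives. Projective and injective objects coincide.

\subsection{The rank and the Cartan matrix}

Fix a generic $h$. For $i\in I_h$, define $\chi_i(X)\in\C$ by $\Phi_{X,V_i}=\chi_i(X)\Id_{V_i}$. The function $\chi_i$ is multiplicative, and $\chi_i(\sigma(k))=\ve(k)\psi(h,k)$. It is additive on short exact sequences, because these split after tensoring with $V_i$.

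\begin{proposition}\label{prop:orth}
Let $g\in\Gr$, and let $L,L'$ belong to a set of representatives of the $\Zt$-orbits of simple objects of $\cat_g$. Then
\[
\sum_{i\in I_h}\qd(V_i)^2\chi_i(P(L))\chi_i(L'^*)=\zeta\,\delta_{L,L'}.
\]
\end{proposition}

\begin{proof}
We claim that, for projective $P\in\cat_0$ and $f\in\End(P)$,
\[
\mt_P(f\circ\Phi_{\Omega_h,P})=\zeta\sum_{k\in\Zt}\ve(k)\psi(h,k)\operatorname{tr}\big(f^*\mid\Hom(P,\sigma(k))\big).
\]
Both sides are additive and cyclic in $(P,f)$. The object $P$ is a retract of $V_i\otimes V_i^*\otimes P$, hence of a sum of objects $V_i\otimes V_j^*\otimes\sigma(k)$. For these objects the claim follows from \eqref{eq:mod}, since $\mt(\operatorname{coev}_{V_i}\circ\operatorname{ev}_{V_i})=\qd(V_i)$.

Take $f=\Id$ and $P=P(L)\otimes L'^*$. The right hand side is $\zeta\delta_{L,L'}$. The left hand side is the sum in the statement, because $\mt_P(\Phi_{V_i,P})=\qd(V_i)\chi_i(P)$.
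\end{proof}

The vectors $(\chi_i(P(L)))_{i\in I_h}$ are therefore linearly independent, and every $\cat_g$ has at most $|I_h|$ orbits of simple objects. In particular, $n=|I_h|$ is independent of the generic degree $h$. It is the \emph{rank} of $\cat$.

\begin{remark}
It follows that every abelian relative modular category is TQFT finite in the sense of \cite{GY}, and so has finite dimensional state spaces by \cite[Theorem 1]{GY}.
\end{remark}

Let $\{L_a\}$ represent the orbits of simple objects of $\cat_0$. The \emph{Cartan matrix} is defined by $[P(L_a)]=\sum_bC_{ab}[L_b]$ in the Grothendieck ring $K_0(\cat_0)$, with $C_{ab}\in\Z[\Zt]$.

\begin{lemma}\label{lem:lambda}
There is a homomorphism $\lambda:\Zt\to\R$ such that $\det C$ has non-zero image in the group ring $\C[x^{\R}]$ under $k\mapsto\ve(k)x^{\lambda(k)}$.
\end{lemma}

\begin{proof}
The element $\det C$ is supported on a finitely generated subgroup $\Zt'\subset\Zt$. The degrees $h$ for which $\psi(h,-)$ is trivial on the torsion of $\Zt'$ form a subgroup of finite index in $\Gr$, so one of them is generic. By Proposition \ref{prop:orth}, $\det C$ does not vanish at the character $\ve\psi(h,-)$. Hence $\det C$, twisted by $\ve$, is non-zero in the group ring of $\Zt'/\mathrm{torsion}$. Embed this quotient in $\R$ and extend the resulting homomorphism from $\Zt'$ to $\Zt$.
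\end{proof}

We fix such a $\lambda$ for the rest of the paper.

\subsection{Frobenius--Perron dimensions and weights}

For $s\in\R$, specialize $[\sigma(k)]$ to $e^{s\lambda(k)}$ in $K_0(\cat_0)$. The result is a transitive algebra with finite basis $\{L_a\}$ and non-negative structure constants. By the Frobenius--Perron theorem, as in \cite[\S3.3]{EGNO}, it has a unique character $F_s$ which is positive on non-zero objects. Uniqueness gives $F_s(X^*)=F_{-s}(X)$. We write $\FP=F_0$.

The \emph{weight} of $X\in\cat_0$ is
\[
w(X)=\lim_{s\to\infty}s^{-1}\log F_s(X),\qquad w(0)=-\infty.
\]
The limit exists because $F_s(X)$ is the spectral radius of a matrix whose entries are sums of exponentials in $s$ with non-negative coefficients. We have $w(X\otimes Y)=w(X)+w(Y)$ and $w(\sigma(k))=\lambda(k)$, and $w(X)$ is the largest weight of a composition factor of $X$. Denote by $X_{\leq r}$ and $X_{<r}$ the largest subobjects of $X$ of weight at most $r$ and less than $r$. Put
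\[
N=\max_a\big(w(P(L_a))+w(L_a^*)\big).
\]

\begin{lemma}\label{lem:width}
If every simple subobject of $X\in\cat_0$ has weight at least $r$, then $w(X^*)\leq N-r$.
\end{lemma}

\begin{proof}
The object $X^*$ is a quotient of a sum of objects $P(L^*)$ with $L\subset X$ simple, and $w(P(L^*))\leq N-w(L)$.
\end{proof}

\begin{lemma}\label{lem:regular}
For generic $g$, we have $\sum_{i\in I_g}F_s(V_i\otimes V_i^*)=\sum_aF_s(P(L_a))F_s(L_a^*)$. In particular,
\[
\FP(\cat)=\sum_{i\in I_g}\FP(V_i\otimes V_i^*),\qquad N=\max_{i\in I_g}w(V_i\otimes V_i^*).
\]
\end{lemma}

\begin{proof}
Fix a simple $U\in\cat_g$. A simple $V\in\cat_g$ occurs in $P(L)\otimes U$ with multiplicity $[V\otimes U^*:L]$. Hence
\[
\sum_aF_s(L_a^*)F_s(P(L_a)\otimes U\otimes U^*)=\sum_{(L,V)}F_s(L^*)\,[V\otimes U^*:L]\,F_s(V\otimes U^*),
\]
where the pairs of simple objects $(L,V)$ are taken modulo the diagonal action of $\Zt$. Choosing $V=V_i$ and summing over $L$ gives $\sum_iF_s(U\otimes V_i^*)F_s(V_i\otimes U^*)$. Now divide by $F_s(U\otimes U^*)$.
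\end{proof}

\subsection{Algebras without nilpotent ideals}\label{sec:exact}

Let $\Zt_0=\ker\ve$. The objects $\sigma(k)$, $k\in\Zt_0$, are transparent in $\cat_0$ and have trivial self-braiding. After adjusting coherence maps, their direct sum is a commutative ind-algebra. Its finitely generated modules form a finite tensor category $\overline\cat_0$, the de-equivariantization of $\cat_0$. Concretely, $\cat_0$ is the category of finite dimensional $\Zt_0$-graded modules over a finite dimensional graded algebra, $\overline\cat_0$ is the category of ungraded ones, and the exact faithful tensor functor $\pi:\cat_0\to\overline\cat_0$ forgets the grading.

The main theorem of \cite{CST} states that the following conditions on an algebra in a finite tensor category are equivalent: it has no non-zero nilpotent ideal, it is a product of simple algebras, and its modules form an exact module category.

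\begin{proposition}\label{prop:exact}
Let $R$ be an algebra in $\cat_0$ without non-zero nilpotent ideals such that $\bigoplus_k\Hom(\sigma(k),R)=\C$. Then $R$ is simple and $\otimes_R$ is biexact. For a right module $M$ and a left module $M'$ in $\cat_0$,
\begin{equation}\label{eq:relTensor}
F_s(M\otimes_RM')=F_s(M)F_s(M')/F_s(R).
\end{equation}
\end{proposition}

\begin{proof}
The largest nilpotent ideal of $\pi(R)$ is stable under all characters of $\Zt_0$. It is therefore graded, and so zero. Since $\Hom(\unit,\pi(R))=\C$, the algebra $\pi(R)$ is simple and exact by \cite{CST}. Module functors out of exact module categories are exact \cite[\S7.6]{EGNO}. Hence $\otimes_{\pi(R)}$, and with it $\otimes_R$, is biexact.

Each simple right $R$-module is a quotient of $L\otimes R$ for a simple $L$, so there are finitely many up to $\Zt$. Let $M_0$ be one for which $F_s(M_0\otimes_RM')/F_s(M_0)$ takes its least value $u$. The function $\varphi(M)=F_s(M\otimes_RM')-uF_s(M)$ is additive and non-negative, and $\varphi(X\otimes M)=F_s(X)\varphi(M)$. It vanishes on $M_0^*\otimes M_0$, which contains $R$ as a submodule because $R$ is simple. Thus $\varphi$ vanishes on free modules, and hence on all modules. Taking $M=R$ determines $u$.
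\end{proof}

\section{A fusion category and a Hopf algebra from $\cat$}\label{sec:levi}

\subsection{A commutative algebra}

Call an object $Y\in\cat_0$ with a monomorphism $\unit\to Y$ \emph{based} if $w(Y/\unit)<0$. Let $A$ be the largest based subobject of the injective hull of $\unit$. Its socle is $\unit$ and $w(A)=0$.

Each based object $Y$ admits a unique morphism to $A$ which is the identity on $\unit$. Existence follows from injectivity of the hull. The difference of two such morphisms factors through $Y/\unit$, and $A_{<0}=0$, which gives uniqueness. Tensor products of based objects are based, so we obtain a product $A\otimes A\to A$. By uniqueness, it is unital, associative and commutative, and $\theta_A=\Id_A$. Every non-zero subobject of $A$ contains $\unit$, so Proposition \ref{prop:exact} applies to $A$.

For a generic simple object $V$, let $E_V=V\otimes V^*$ be its internal endomorphism algebra. Then $A_V=(E_V)_{\leq0}$ is a subalgebra of $E_V$.

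\begin{proposition}\label{prop:A}
We have $w(A^*)=N$. For each generic simple object $V$, we have $(A_V)_{<0}=0$, there is an algebra homomorphism $A\to A_V$, and
\begin{equation}\label{eq:factor}
\FP(E_V)=\FP(A_V)\FP(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $J,J'\in\cat_0$. A non-zero morphism $J\otimes V\otimes J'\to V$ is an epimorphism. Tensoring it with $V^*$ and comparing weights shows that
\begin{equation}\label{eq:noNeg}
w(J)+w(J')\geq0.
\end{equation}
In particular, $(E_V)_{<0}=0$. Moreover, a non-zero subobject of $E_V$ maps $V$ onto $V$ and so is not nilpotent. Since $\Hom(\sigma(k),E_V)$ is $\C$ for $k=0$ and zero otherwise, Proposition \ref{prop:exact} applies to $A_V$. As $E_V$ is injective, its unit extends to every based object, uniquely because $(E_V)_{<0}=0$. This gives the algebra homomorphism $A\to A_V$.

Let $Q=V^*\otimes_{A_V}V$. The subobject $Q^*$ of the injective object $(V^*\otimes V)^*$ represents the functor $X\mapsto\Hom_{A_V}(V\otimes X,V)$. It contains $\unit$, corresponding to $\Id_V$, and $(Q^*)_{<0}=0$ by \eqref{eq:noNeg}. By injectivity, $\Id_V$ extends to a morphism $V\otimes A\to V$. Its failure to be $A_V$-linear is a morphism $A_V\otimes V\otimes(A/\unit)\to V$, which is zero by \eqref{eq:noNeg}. Hence $A$ embeds in $Q^*$.

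Suppose that $w(E_V)=N$. We have $V\otimes Q\otimes V^*\simeq E_V\otimes_{A_V}E_V$, so \eqref{eq:relTensor} gives
\begin{equation}\label{eq:Q}
F_s(Q)=F_s(E_V)/F_s(A_V).
\end{equation}
All simple subobjects of $E_V/A_V$ have positive weight, whence $w((E_V/A_V)^*)<N$ by Lemma \ref{lem:width}. Since $E_V$ is self-dual, it follows that $w(A_V^*)=N$. Replacing $s$ with $-s$ in \eqref{eq:Q}, we find
\[
F_s(Q^*/\unit)=F_s\big((E_V/A_V)^*\big)/F_s(A_V^*).
\]
Thus $Q^*$ is based. The kernel of $Q^*\to A$ embeds in $Q^*/\unit$, so it is zero. Therefore $Q^*\simeq A$. Equation \eqref{eq:Q} now gives \eqref{eq:factor} and $w(A^*)=N$.

By Lemma \ref{lem:regular}, we always have $w(E_V)\leq N$, with equality for some $V$. This proves $w(A^*)=N$. Finally, $A$ embeds in each self-dual object $E_V$, so $w(E_V)=N$ for all $V$.
\end{proof}

\subsection{Pure modules}

Let $\T$ be the category of right $A$-modules in $\cat_0$. It is monoidal under the biexact product $\otimes_A$, with simple unit $A$. Free modules are dualizable, and biexactness implies that a cokernel of a morphism of dualizable objects is dualizable. Hence $\T$ is rigid.

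For $M\in\T$, the subobjects $M_{\leq r}$ and $M_{<r}$ are submodules. Call $M$ \emph{pure of weight $r$} if $M=M_{\leq r}$ and $M_{<r}=0$. Simple modules are pure, as is $\gr_rM=M_{\leq r}/M_{<r}$. Let $\D\subset\T$ be the full subcategory of finite direct sums of pure modules.

\begin{lemma}\label{lem:pure}
A module is pure of weight $r$ if and only if all its composition factors in $\T$ have weight $r$. The subcategory $\D$ is a tensor subcategory, and $\gr=\bigoplus_r\gr_r:\T\to\D$ is an exact monoidal functor.
\end{lemma}

\begin{proof}
For $M\neq0$, put $b(M)=N-w(M^*)$. This is the least value of $b$ on a composition factor of $M$ in $\T$. By \eqref{eq:relTensor} and Proposition \ref{prop:A}, both $w$ and $b$ are additive under $\otimes_A$. Since $A$ is simple, it embeds in $M^*\otimes M$. Dualizing gives $w(M)+w(M^*)\geq N$, that is, $b(M)\leq w(M)$.

If $M$ is pure of weight $r$, then $b(M)\geq r$ by Lemma \ref{lem:width}. Each composition factor $S$ of $M$ then satisfies $r\leq b(S)\leq w(S)\leq r$. Conversely, if all composition factors have weight $r$, then the submodule $M_{<r}$ is zero. This proves the first statement, and shows that $M\neq 0$ is pure exactly when $b(M)=w(M)$. Hence tensor products of pure modules are pure.

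The composition factors of $M_{\leq r}$ have weight at most $r$, and those of $M/M_{\leq r}$ have weight greater than $r$. Thus $M\mapsto M_{\leq r}$ is exact. The product filtration of $M\otimes_AM'$ has pure layers of increasing weight, so it is the weight filtration. Hence $\gr$ is exact and monoidal. Since $\gr$ restricts to the identity of $\D$, the category $\D$ is rigid.
\end{proof}

A morphism from an object of weight less than $r$ to a pure module of weight $r$ is zero. Since $w(A/\unit)<0$, this has the following consequences.
\begin{enumerate}
\item[(P1)] Every morphism in $\cat_0$ between pure modules of the same weight is $A$-linear.
\item[(P2)] If $M,M',M''$ are pure of weights $r,r',r+r'$, then every morphism $M\otimes M'\to M''$ in $\cat_0$ factors through $M\otimes_AM'$.
\item[(P3)] Pure modules are local: the action $M\otimes A\to M$ is unchanged by the double braiding.
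\end{enumerate}
In each case, the two morphisms to be compared agree on the unit of $A$, so their difference factors through an object of smaller weight. By (P3) and the equality $\theta_A=\Id_A$, the braiding and twist of $\cat_0$ descend to $\D$. In particular, $\D$ is pivotal.

\begin{proposition}\label{prop:fusion}
The category $\D$ is semisimple. The assignment $L\mapsto M(L)=\gr_{w(L)}(L\otimes A)$ is a $\Zt$-equivariant bijection from simple objects of $\cat_0$ to simple objects of $\D$, and $L\subset M(L)$.
\end{proposition}

\begin{proof}
As an object of $\cat_0$, the module $M(L)$ has exactly one composition factor of weight $w(L)$, namely its subobject $L$. Hence $M(L)$ is simple and determines $L$. A simple module $M$ is a quotient of $L\otimes A$ for any simple subobject $L\subset M$. Since $w(L)=w(M)$, we get $M\simeq M(L)$.

Let $\dim$ be the pivotal dimension of $\D$, and put
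\[
\chi(X)=\sum_rx^r\dim\gr_r(X\otimes A),\qquad X\in\cat_0.
\]
This function is additive, and satisfies $\chi(\unit)=1$ and $\chi(\sigma(k)\otimes X)=\ve(k)x^{\lambda(k)}\chi(X)$. By Lemma \ref{lem:lambda}, there is a projective $P$ with $\chi(P)\neq0$. Some summand $Y$ of $\gr(P\otimes A)$ therefore has non-zero dimension.

Let $f:M\to A$ be an epimorphism in $\D$. It splits after tensoring with the projective object $P\otimes A$ of $\T$. Applying $\gr$, we see that it splits after tensoring with $Y$. The unit $A$ is a retract of the tensor product of $Y$ with its dual, so $f$ splits. Thus the unit of $\D$ is projective and $\D$ is semisimple.
\end{proof}

The de-equivariantization $\overline\D$ of $\D$ by $\Zt_0$ is a braided fusion category with at most $2n$ simple objects. Write $\FP_\D$ for Frobenius--Perron dimensions in $\overline\D$. By \eqref{eq:relTensor} and the uniqueness of positive characters,
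\begin{equation}\label{eq:pureDim}
F_s(M)=e^{sr}F_s(A)\FP_\D(M)\qquad\text{if $M$ is pure of weight $r$.}
\end{equation}

\subsection{The Hopf algebra}

We call a Hopf algebra \emph{connected graded} if it is graded by real numbers of one sign and its component of degree zero is the unit object.

\begin{proposition}\label{prop:H}
The object $H=\gr(A\otimes A)$ is a connected graded Hopf algebra in $\D$. For every generic simple object $V$,
\[
\FP(V\otimes V^*)=\FP_\D(A_V)\,\FP_\D(H)^2.
\]
\end{proposition}

\begin{proof}
Give $A^{\otimes j}$ the braided tensor product algebra structure. The weight filtration is defined in $\cat_0$ and is multiplicative. By (P1) and (P2), $\gr(A^{\otimes j})$ is an algebra in $\D$, which does not depend on the factor through which $A$ acts.

Since $A$ is commutative, multiplication of the two middle factors is an algebra homomorphism $(A\otimes A)\otimes(A\otimes A)\to A^{\otimes3}$. It identifies $(A\otimes A)\otimes_A(A\otimes A)$ with $A^{\otimes3}$. By Lemma \ref{lem:pure}, it induces an isomorphism of algebras
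\[
H\otimes_AH\simeq\gr(A^{\otimes3}),
\]
where the left hand side is the braided tensor product in $\D$. Insertion of the unit in the middle, $A^{\otimes2}\to A^{\otimes3}$, and multiplication, $A^{\otimes2}\to A$, are algebra homomorphisms. They make $A\otimes A$ a coalgebra in $A$-bimodules, so they induce a bialgebra structure on $H$. This bialgebra is graded by non-positive numbers and $H_0=A$. It therefore has an invertible antipode.

By Proposition \ref{prop:A}, $A_V$ is a pure module of weight zero. Equation \eqref{eq:pureDim} gives $\FP_\D(H)=\FP(A)$ and $\FP(A_V)=\FP(A)\FP_\D(A_V)$. Substitute these in \eqref{eq:factor}.
\end{proof}

\section{Graded Hopf algebras in braided fusion categories}\label{sec:hopf}

Let $\mathcal E$ be a braided fusion category. The \emph{Nichols algebra} $\B(U)$ of $U\in\mathcal E$ is the connected $\Z_{\geq0}$-graded Hopf algebra which is generated and cogenerated by its degree one component $U$. Here cogeneration means that all primitives have degree one. We call $\B(U)$ \emph{finite} if it has finite length. Two objects \emph{centralize} each other if their double braiding is the identity, in which case $\B(U\oplus U')\simeq\B(U)\otimes\B(U')$.

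\subsection{Reflections}

The \emph{Newton polygon} of a $\Z^2$-graded object of $\mathcal E$ is the convex hull of its support. The first two parts of the next result are a categorical form of the reflection of \cite{AHS}.

\begin{proposition}\label{prop:reflect}
Let $U\neq0$, let $Y$ be simple and let $m\geq1$. Suppose that $\B(U\oplus Y^{\oplus m})$ is finite, and grade it by placing $U$ and $Y$ in degrees $\alpha$ and $\beta$ which form a basis of $\Z^2$. There exist an integer $a\geq0$ and a simple object $Y'$ with the following properties.
\begin{enumerate}
\item The algebra $\B(U^*\oplus Y'^{\oplus m})$, with generators in degrees $-\alpha$ and $\beta+a\alpha$, is finite. Its Newton polygon is a translate of that of $\B(U\oplus Y^{\oplus m})$.
\item We have $a=0$ if and only if $U$ and $Y$ centralize each other.
\item If $U=X^{\oplus4}$ and $m=1$, then $4$ divides $a$.
\end{enumerate}
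\end{proposition}

\begin{proof}
We work with $\Z^2$-graded objects. Put $R=\B(U)$ and $W=Y^{\oplus m}$. By the projection theorem \cite{BD}, $\B(U\oplus W)$ is the bosonization $K\rtimes R$ of a Hopf algebra $K=\bigoplus_jK_j$ in Yetter--Drinfeld modules over $R$, where $j$ is the degree in $W$. The subalgebra of $K$ generated by $R\cdot W$ is $R$-stable. Hence $K\rtimes R$ is generated by $U\oplus W$ if and only if $K$ is generated by $K_1$ and the module $K_1$ is generated by $W$. Reversing arrows gives the same criterion for cogeneration. Thus the Nichols property of $K\rtimes R$ amounts to the following two conditions:
\begin{itemize}
\item $K$ is the Nichols algebra of $K_1$;
\item $K_1$ is generated as a module, and cogenerated as a comodule, by its lowest component.
\end{itemize}

We have $K_1=S^{\oplus m}$, where $S$ is the corresponding module for $m=1$. A non-zero graded subcomodule of $S$ contains $Y$, so $S$ is a simple graded Yetter--Drinfeld module. Conversely, consider any simple graded Yetter--Drinfeld module over a connected graded Hopf algebra. The coaction on its lowest component is trivial, so each subobject of this component generates a Yetter--Drinfeld submodule. The lowest component is therefore simple and generates the module. Dually, it cogenerates.

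The dual Hopf algebra of $R$ is $R'=\B(U^*)$. By \cite{BLS}, there is a braided monoidal equivalence from Yetter--Drinfeld modules over $R$ to those over $R'$ which preserves underlying objects. Let $K'$ and $S'$ be the images of $K$ and $S$. Then $K'$ is the Nichols algebra of $S'^{\oplus m}$, and $S'$ is simple. Since $U^*$ has degree $-\alpha$, the lowest component $Y'$ of $S'$ is the highest component of $S$, say of degree $\beta+a\alpha$. By the previous paragraph, $Y'$ is simple and $K'\rtimes R'=\B(U^*\oplus Y'^{\oplus m})$. The convex hulls of the supports of $R$ and $R'$ are segments which are translates of each other. This proves (1).

The component of $S$ of degree $\alpha+\beta$ is the image of $\Id-c_{Y,U}c_{U,Y}$, which gives (2). In the situation of (3), the group $SL_4(\C)$ acts on $U=X\otimes\C^4$, hence on $\B(U\oplus Y)$ and on $Y'$. The last action is trivial because $Y'$ is simple. The central element $\sqrt{-1}$ acts on $Y'$ by $\sqrt{-1}^{\,a}$, so $4$ divides $a$.
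\end{proof}

\begin{proposition}\label{prop:four}
Let $X$ and $Y$ be simple objects of $\mathcal E$, possibly isomorphic. If $\B(X^{\oplus4}\oplus Y)$ is finite, then $X$ and $Y$ centralize each other.
\end{proposition}

\begin{proof}
Suppose that they do not. Place $X^{\oplus4}$ in degree $\beta_1=(1,0)$ and $Y$ in degree $-\beta_0=(0,1)$. Apply Proposition \ref{prop:reflect} to the two generators in turn. Before the $j$-th reflection the generators have degrees $\beta_j$ and $-\beta_{j-1}$. We reflect at the first of these, so that
\[
\beta_{j+1}=a_j\beta_j-\beta_{j-1}.
\]
The generator of degree $\beta_j$ is a sum of four copies of a simple object when $j$ is odd, and is simple when $j$ is even.

The degrees of the two generators of a Nichols algebra are the directions of the edges of its Newton polygon at the origin. All our polygons are translates of a single one. Hence the primitive vectors $\beta_j$ lie in a finite set.

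We claim that $a_j\geq1$ for all $j$. This holds for $j=1$ by assumption. If $a_{j-1}\geq1$, then $\beta_{j-2},\beta_{j-1},\beta_j$ are pairwise non-parallel, so the polygon is not a parallelogram. The generators before the $j$-th reflection then do not centralize each other, and $a_j\geq1$.

It follows that $a_j\geq4$ for odd $j$. Let $y_j$ be the first coordinate of $\beta_j$ for even $j$, and twice that coordinate for odd $j$. Then $y_0=0$, $y_1=2$ and $y_{j+1}=b_jy_j-y_{j-1}$, where $b_j=a_j/2$ for odd $j$ and $b_j=2a_j$ for even $j$. Since $b_j\geq2$, the sequence $y_j$ is strictly increasing. This contradicts the finiteness of $\{\beta_j\}$.
\end{proof}

\subsection{Finiteness up to exterior algebras}

\begin{theorem}\label{thm:hopf}
There is a finite set $\mathcal N$ of finite Nichols algebras in $\mathcal E$ with the following property. Each connected graded Hopf algebra $H$ in $\mathcal E$ is isomorphic as an object to $\Sym(W)\otimes B$, where $B\in\mathcal N$ and $W$ is a purely odd object of a symmetric fusion subcategory of $\mathcal E$. In particular, $k=\FP(W)$ is an integer and
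\[
\FP(H)=2^k\FP(B).
\]
\end{theorem}

\begin{proof}
We first make the standard reduction to a Nichols algebra. Pass alternately to the associated graded Hopf algebras for the coradical filtration and for the powers of the augmentation ideal. Since $\mathcal E$ is semisimple, this does not change the underlying object. The first operation gives a Hopf algebra cogenerated in degree one, and the second gives one generated in degree one. If the result of a step is not a Nichols algebra, then the next step strictly increases the length of the component of degree one. We therefore arrive at a finite Nichols algebra $\B(U)$.

Write $U=W\oplus U'$, where $W$ is the sum of the isotypic components of multiplicity at least five. There are finitely many possibilities for $U'$. If $X\subset W$ and $Y\subset U$ are simple, then $X^{\oplus4}\oplus Y$ is a summand of $U$, so its Nichols algebra is finite. By Proposition \ref{prop:four}, $W$ centralizes $U$. Hence $W$ generates a symmetric fusion subcategory and $\B(U)\simeq\Sym(W)\otimes\B(U')$.

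By Deligne's theorem \cite[\S9.9]{EGNO}, this subcategory has a symmetric tensor functor to super vector spaces. Since $\Sym(W)$ is finite, the image of $W$ is purely odd, say of dimension $k$. Then $\FP(\Sym W)=2^k$.
\end{proof}

\section{Rank finiteness}\label{sec:finite}

\begin{theorem}\label{thm:main}
For each $n\geq1$ there exist a finite set $S_n$ of algebraic integers and an integer $o_n\geq1$ with the following property. If $\cat$ is an abelian relative modular category of rank $n$, then $\FP(\cat)=4^kx$ for some integer $k\geq0$ and $x\in S_n$, and $\theta_L^{o_n}=\Id_L$ for all simple $L\in\cat_0$.
\end{theorem}

\begin{proof}
There are finitely many braided fusion categories of each rank \cite{BNRW,JMNR}, so we may fix $\overline\D$. By Lemma \ref{lem:regular} and Proposition \ref{prop:H}, for generic $g$ we have
\begin{equation}\label{eq:total}
\FP(\cat)=\FP_\D(H)^2\sum_{i\in I_g}\FP_\D(A_{V_i}).
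\end{equation}
By Theorem \ref{thm:hopf}, the first factor takes finitely many values up to powers of four. The sum has $n$ terms, so it remains to bound the length of $A_V$ in $\D$.

The module $A_V$ is a sum of modules $M(L)$ with $w(L)=0$, and the multiplicity of $M(L)$ is at most $\dim\Hom(L\otimes V,V)$. Fix such an $L$. The total multiplicity in $A_V$ of the $\Zt$-orbit of $M(L)$ is at most
\[
m=\sum_{k\in\ker\lambda}\dim\Hom(\sigma(k)\otimes L\otimes V,V).
\]
The object $L\otimes V$ has $m$ summands of the form $\sigma(k)\otimes V$ with $\lambda(k)=0$. Hence $mF_s(E_V)\leq F_s(L\otimes E_V)$. Using \eqref{eq:pureDim}, we obtain
\[
m\leq F_s(L)=\sum_{r\leq0}e^{sr}\FP_\D\big(\gr_r(L\otimes A)\big).
\]
Letting $s\to\infty$ gives $m\leq\FP_\D(M(L))$, as required.

Finally, the twist of $L$ equals that of $M(L)$. The double braidings of $\overline\D$ have finite order by Vafa's theorem \cite[\S8.18]{EGNO}. A fixed power of any twist on $\overline\D$ therefore belongs to the finite group of tensor automorphisms of the identity functor. This bounds the order of $\theta_L$.
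\end{proof}

The \emph{reduced} Grothendieck ring and Cartan matrix of $\cat_0$ are obtained by setting $[\sigma(k)]=1$ for all $k\in\Zt$.

\begin{corollary}\label{cor:rings}
Fix $n$ and $e$. The abelian relative modular categories of rank $n$ for which $\FP(\cat)/2^e$ is not an algebraic integer have finitely many reduced Grothendieck rings and reduced Cartan matrices.
\end{corollary}

\begin{proof}
In Theorem \ref{thm:main} we must have $2k<e$, so $\FP(\cat)$ is bounded. Non-zero objects have dimension at least one. The dimensions of the objects $L_a$ and $P(L_a)$ are therefore bounded, as are the lengths of $L_a\otimes L_b$ and $P(L_a)$.
\end{proof}

\begin{example}
Let $\mathcal D^q$ be the category of weight modules over the unrolled quantum group of $\gloo$ \cite{GY}. Its generic simple modules are two dimensional. With the relative modular structure for arbitrary $q$, it has rank one and dimension $4$. With the structure attached to a root of unity of odd order $r$, it has rank $r^2$ and dimension $4r^2$. Taking the Deligne product with the first of these structures preserves the rank and multiplies the dimension by $4$. The exponent $k$ in Theorem \ref{thm:main} is thus unbounded in every rank.
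\end{example}

\section{Rank one and the Alexander polynomial}\label{sec:rankOne}

In this section $\cat$ has rank one. By Proposition \ref{prop:orth}, the simple objects of $\cat_0$ are the objects $\sigma(k)$. We identify the symmetric category of semisimple objects of $\cat_0$ with that of $\Zt$-graded super vector spaces in which the parity is given by $\ve$.

\subsection{The algebra $A$}

Write the socle of $A/\unit$ as $W=\bigoplus_{j=1}^k\sigma(\alpha_j)$, so that $\lambda(\alpha_j)<0$. Let $A_1\subset A$ be the preimage of $W$. The following lemma is closely related to the classification of quasisymmetric categories by Etingof and Gelaki \cite{EG}.

\begin{lemma}\label{lem:exterior}
The object $W$ is purely odd. The algebra $A$ is generated by $A_1$ and has length $2^k$. Moreover, $\FP(\cat)=\FP(V\otimes V^*)=4^k$ for every generic simple $V$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the graded dual of $\bigoplus_{l\in\Zt}\Ext^1(\sigma(l),\unit)$. Suppose that $X\in\cat_0$ has a filtration with semisimple layers, and let $\widetilde X$ be their direct sum. The extension classes of consecutive layers define operators $\partial_\xi$ on $\widetilde X$, for $\xi\in\Xi$, which lower the filtration degree by one. They commute with filtered morphisms and satisfy the super Leibniz rule on tensor products. They are induced by elements of the radical of the finite dimensional algebra of Section \ref{sec:exact}. Hence all products of sufficiently many of them vanish, independently of $X$.

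Let $D$ be $\partial_\xi$ with $\xi$ even, or $\partial_\xi\partial_\eta+\partial_\eta\partial_\xi$ with $\xi$ and $\eta$ odd. Then $D$ is an even nilpotent derivation. If $D\neq0$ on $\widetilde X$, choose a homogeneous $v$ with $Dv\neq0$ and $D^2v=0$. Then $D^l(v^{\otimes l})=l!\,(Dv)^{\otimes l}\neq0$ for all $l$, which is impossible. So only odd $\xi$ act non-trivially, and the operators $\partial_\xi$ anticommute.

Apply this to the socle filtration of $A$, which is multiplicative because tensor products of semisimple objects are semisimple. The common kernel of the $\partial_\xi$ on $\widetilde A$ is $\unit$. In particular, $W$ is purely odd. By anticommutativity, an operator $\partial_\xi$ which vanishes on $W$ vanishes on $\widetilde A$. Thus $\widetilde A$ is a module with one dimensional socle over an exterior algebra on $k$ generators, and has length at most $2^k$. By the Leibniz rule, the $2^k$ products of distinct basis vectors of $W$ are linearly independent. This proves the statements about $A$.

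The socle of $A_V$ is $\unit$, so the semisimple module $A_V$ is isomorphic to $A$. The last statement follows from \eqref{eq:factor} and Lemma \ref{lem:regular}.
\end{proof}

\subsection{Braid group representations}

Let $V_1,\dots,V_m$ be generic simple objects such that $Y=V_1\otimes\dots\otimes V_m$ is generic. Let $\Gamma$ be the group of braids which preserve this sequence of colors. For $\beta\in\Gamma$, denote by $G_j(\beta)$ its reduced Gassner matrix, of size $m-1$, in which a strand of degree $g$ has parameter $\psi(g,\alpha_j)$. Our convention is fixed by \eqref{eq:gassner} below.

\begin{proposition}\label{prop:braid}
There exist a generic simple object $T$ and a character $\kappa:\Gamma\to\C^\times$ such that
\[
\mt_Y(\beta)=\qd(T)\,\kappa(\beta)\prod_{j=1}^k\det\big(1-G_j(\beta)\big),\qquad\beta\in\Gamma.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:A}, each $V_i$ is an $A$-module. Let $\rho_i:A\otimes Y\to Y$ be the action on $V_i$, with $A$ passing over the first $i-1$ strands. The difference $\rho_{i+1}-\rho_i$ vanishes on $\unit\otimes Y$ and so defines a morphism $\gamma_i:W\otimes Y\to Y$.

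The objects $\unit$ and $W$ are transparent in $\cat_0$. On $A_1\otimes A_1$, the difference between the double braiding and the identity therefore factors through a morphism $W\otimes W\to\unit$. This morphism is zero for reasons of weight. Together with the commutativity of $A$, this shows that the $\gamma_i$ supercommute.

The quotient of $Y$ by the images of the morphisms $\rho_{i+1}-\rho_i$ is $T=V_1\otimes_A\dots\otimes_AV_m$. Since $A_1$ generates $A$, it is also the quotient by the images of the $\gamma_i$. From $\FP(Y\otimes Y^*)=4^{km}$ we see that $Y$ has length $2^{k(m-1)}$. Equation \eqref{eq:relTensor} applies to modules of any degree, after tensoring them on the outer sides with objects of opposite degree. It shows that $Y$ is $2^{k(m-1)}$ times as long as $T$. Hence $T$ is simple.

Split $Y\to T$. Each $\gamma_i$ shifts the $\Zt$-degree by elements on which $\lambda$ is negative, so long products of the $\gamma_i$ vanish. It follows that they generate $Y$ from $T$. We obtain an epimorphism
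\begin{equation}\label{eq:fock}
\Sym(W\otimes\C^{m-1})\otimes T\to Y,
\end{equation}
which is an isomorphism because both sides have the same length. In particular, $T$ has multiplicity one in $Y$, and $\Gamma$ acts on it by a character $\kappa$.

Let $D_j\subset A_1$ be the preimage of $\sigma(\alpha_j)$. For a generic simple $V$ of degree $g$, the object $D_j\otimes V$ is the direct sum of $V$ and the kernel of the action $\rho$. Put $t=\psi(g,\alpha_j)$. The double braiding acts on these non-isomorphic summands by $1$ and $t$, so it equals $t\Id+(1-t)\iota\rho$, where $\iota$ is the inclusion of $V$. Consider a crossing at which the $i$-th strand, colored by $V$, passes over the next one. By naturality, conjugation with this crossing acts on the restrictions of the actions to $D_j$ by
\[
\rho_i\mapsto\rho_{i+1},\qquad\rho_{i+1}\mapsto t\rho_i+(1-t)\rho_{i+1}.
\]
On the restrictions of the $\gamma_l$ to $\sigma(\alpha_j)$, it therefore acts by
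\begin{equation}\label{eq:gassner}
\gamma_{i-1}\mapsto\gamma_{i-1}+\gamma_i,\qquad\gamma_i\mapsto-t\gamma_i,\qquad\gamma_{i+1}\mapsto\gamma_{i+1}+t\gamma_i,
\end{equation}
and fixes the others. These are the reduced Gassner matrices. Under \eqref{eq:fock}, the braid $\beta$ thus acts by $\kappa(\beta)$ times the tensor product over $j$ of the exterior algebras of the matrices $G_j(\beta)$. Taking the modified trace and using $\ve(\alpha_j)=-1$ completes the proof.
\end{proof}

\subsection{Link invariants}

Let $F'_\cat$ be the renormalized Reshetikhin--Turaev invariant. Its value on the closure of a braid is the modified trace of the braid.

\begin{theorem}\label{thm:rankOne}
Let $\cat$ be an abelian relative modular category of rank one. Then $\FP(\cat)=4^k$, and there exist $\alpha_1,\dots,\alpha_k\in\Zt$ with the following property. Fix generic simple objects of degrees $g_1,\dots,g_\mu$, square roots $x_{ji}$ of $\psi(g_i,\alpha_j)$ and a linking matrix. There is $u\in\C^\times$ such that
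\[
F'_\cat(L)=u\prod_{j=1}^k\nabla_L(x_{j1},\dots,x_{j\mu})
\]
for every framed oriented link $L\subset S^3$ with these colors and this linking matrix. In particular, a zero framed knot $K$ colored by a generic simple $V\in\cat_g$ satisfies
\[
F'_\cat(K)=\qd(V)\prod_{j=1}^k\Delta_K\big(\psi(g,\alpha_j)\big),
\]
where $\Delta_K$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$.
\end{theorem}

\begin{proof}
In rank one, Proposition \ref{prop:orth} shows that $\Phi_{V',V}\neq0$ for all generic simple objects $V$ and $V'$. Each generic degree $g$ is a sum of two generic degrees. Proposition \ref{prop:braid}, applied to the Hopf link, then gives $\psi(g,\alpha_j)\neq1$.

Let $L$ and $L'$ have the given colors and linking matrix. Present them as closures of braids $\beta$ and $\beta'$. After conjugations and Markov stabilizations, corresponding components have the same strand positions and the same writhe. Then $\beta$ and $\beta'$ belong to the group of braids which preserve the partition of the strands into components. They have the same image in its abelianization, since this image is given by the signed numbers of crossings between components.

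Add to both braids a strand which closes to a meridian of the component of the last strand. Choose its generic simple color so that the total degree is generic. This multiplies $F'_\cat(L)$ and $F'_\cat(L')$ by the same non-zero number. It multiplies the $j$-th specializations of $\nabla_L$ and $\nabla_{L'}$ by the same non-zero number $\pm(x_{ji}-x_{ji}^{-1})$. We may therefore assume that Proposition \ref{prop:braid} applies.

The Birman--Morton formula, as normalized by Conway and Estier \cite[Theorem 1.1]{CE}, states the following. If the strands of $\beta$ have Gassner parameters $y_1^2,\dots,y_m^2$, then
\[
\det(1-G(\beta))=v(\beta)\,\big(y_1\cdots y_m-(y_1\cdots y_m)^{-1}\big)\,\nabla_{\widehat\beta},
\]
where $\nabla$ is evaluated at the numbers $y_i$ of the components. Here $v(\beta)$ is a signed monomial which depends only on the labeling of the strands and the signed crossing numbers. To compare conventions, divide $\gamma_i$ by $y_1^2\cdots y_i^2$. The matrices \eqref{eq:gassner} become those of \cite{CE} for the braid read backwards, which changes $\nabla$ at most by a sign depending on the number of components.

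The factor in parentheses is non-zero because the total degree is generic. We have $v(\beta)=v(\beta')$ and $\kappa(\beta)=\kappa(\beta')$, and the framing corrections of $L$ and $L'$ agree. Hence the asserted formula holds for $L$ and $L'$ with a common non-zero constant. If some link with the given data has non-zero product of potential functions, it determines $u$. Otherwise both sides always vanish and any $u$ will do. The statement for knots follows by comparison with the unknot.
\end{proof}

The invariant of a closed decorated $3$-manifold is computed from $F'_\cat$ on a generically colored surgery link \cite{CGP}. In rank one each Kirby color has a single term, so Theorem \ref{thm:rankOne} also determines this invariant, up to a non-zero factor depending only on the linking matrix and the decoration.

\end{document}
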